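\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fH}{\mathfrak H}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
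\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple modules with a finite-dimensional weight space]{Classification of
simple weight modules with a finite-dimensional weight space over the Lie
superalgebra of vector fields on $\C^{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all simple Harish-Chandra modules, strong or not, over the Lie
superalgebra $W_{m,n}$ of polynomial vector fields. We also prove that a simple
weight $W_{m,n}$ module is a Harish-Chandra module as soon as one of its nonzero
weight spaces is finite-dimensional. Each nontrivial module of this kind is the
socle of exactly one tensor module $F(P,M)$ with $P$, $M$ simple weight modules
and $M$ nontrivial, and we determine the pairs $(P,M)$ that occur.
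\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B35, 17B65, 17B66

\section{Introduction}

The symbols $\Z$, $\Z_+$, $\N$ and $\C$ stand for the integers, the non-negative
integers, the positive integers and the complex numbers, and
$\overline{1,r}=\{1,\dots,r\}$. The ground field is $\C$. Modules over
superalgebras are $\Z_2$-graded, isomorphisms are even, and $\Pi$ is the change
of parity. We fix $m,n\in\Z_+$, not both zero.

Let $A_{m,n}=\C[t_1,\dots,t_m]\otimes\Lambda(n)$, where the exterior algebra
$\Lambda(n)$ has odd generators $t_{m+1},\dots,t_{m+n}$. Its superderivations
form the Lie superalgebra $W_{m,n}$ of polynomial vector fields on $\C^{m|n}$.
The fields $t_i\frac{\partial}{\partial t_i}$, $i\in\overline{1,m+n}$, span the
standard Cartan subalgebra $\fH$, and those with $i\leq m$ span a subalgebra
$\h$. A module which is a direct sum of finite-dimensional $\fH$-weight spaces is
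a \emph{Harish-Chandra module}. It is \emph{strong} if even its $\h$-weight
spaces are finite-dimensional, and \emph{bounded} if the dimensions of its
$\fH$-weight spaces have a common bound.

The simple Harish-Chandra modules are known when $mn=0$. For $W_{1,0}$ they were
found by O.~Mathieu \cite{Ma1}, and for $W_{0,n}$ by I.~Dimitrov, O.~Mathieu and
I.~Penkov \cite{DMP}. The case of $W_{m,0}$ is due to D.~Grantcharov and
V.~Serganova \cite{GS}, who built on \cite{PS} and \cite{XL1}. For general $m$
and $n$, two subclasses have been treated: R.~L\"u and Y.~Xue classified the
simple bounded modules \cite{LX}, and Y.~Cai, R.~L\"u and Y.~Xue classified the
simple strong Harish-Chandra modules \cite[Theorem 5.3]{CLX}. The answers are in
terms of tensor modules, whose structure was determined in \cite{LLZ,XW}. For the
Laurent polynomial analogue of $W_{m,n}$, see \cite{BF,BFIK,XL2} and the recent
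paper \cite{Y} on bounded modules.

Here we remove the word ``strong'' from the theorem of \cite{CLX}, and we weaken
the remaining hypothesis to a condition on a single weight space. Let $V$ be a
simple weight $W_{m,n}$ module with $0<\dim V_\lambda<\infty$ for one weight
$\lambda$. We prove that $V$ is the unique simple submodule of a Harish-Chandra
tensor module, and we list all such $V$ without repetitions (Theorem
\ref{main}). For the Virasoro algebra, the fact that one finite-dimensional
weight space suffices is a theorem of V.~Mazorchuk and K.~Zhao \cite{MZ}. To our
knowledge it is new already for the Lie algebras $W_{m,0}$, $m\geq2$. For
$m\geq 1$ the hypothesis on $V_\lambda$ cannot be dropped (Proposition
\ref{sharp}).

Unlike \cite{GS,CLX}, we do not use parabolic induction. We show directly that
the kernel of the homomorphism defining the tensor modules annihilates $V$. We
borrow twisted localization from Mathieu \cite{Ma2}, and differentiators and
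$A$-covers from Y.~Billig and V.~Futorny \cite{BF}. The results of \cite{XL1,LX}
that we need are stated in Lemmas \ref{W1} and \ref{AW}.

The plan is the following. Section 2 contains the notation and the quoted
results. In Section 3 we study products of vector fields acting on one line of
weight spaces, and show that they never produce an inverse of
$\frac{\partial}{\partial t_1}$. In Section 4 we deduce that $V$ is annihilated
by the kernel above and is a Harish-Chandra module. Section 5 describes the
simple submodules of tensor modules, and the classification is completed in
Section 6.

\section{Preliminaries}

\subsection{Basic definitions.}\label{basic}
Put $A=A_{m,n}$, $W=W_{m,n}$, $U=U(W)$, $\partial_i=\frac{\partial}{\partial t_i}$,
$d_i=t_i\partial_i$ and $d=\sum_{i=1}^{m+n}d_i$. Let
$\epsilon_1,\dots,\epsilon_{m+n}\in\fH^*$ be dual to $d_1,\dots,d_{m+n}$. The
parity of a homogeneous element $v$ is $|v|$, and $|i|:=|t_i|$. Let $\K$ be the
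Weyl superalgebra generated by all $t_i$ and $\partial_i$. Let $\gl=\gl_{m,n}$ be
the general linear superalgebra, with matrix units $E_{ij}$ and
$E=\sum_iE_{ii}$.

Weights always refer to $\fH$, or to the $E_{ii}$ in the case of $\gl$. We write
$V_\lambda$ for a weight space of $V$ and $\Supp V$ for the set of weights. The
same notation is used for the adjoint action. Thus $U_0$ is the centralizer of
$\fH$ in $U$. An element of $U$ of weight $\alpha$ has parity
$\sum_{i>m}\alpha(d_i)$ modulo $2$, so $U_0$ is purely even. Each
$\ad\partial_i$ is locally nilpotent on $U$.

If $V$ is a simple weight $W$ module and $V_\lambda\neq0$, then $V=UV_\lambda$
and $V_\lambda$ is a simple $U_0$ module. Conversely, let $T$ be a simple $U_0$
module. Since $\fH$ is central in $U_0$ and $\dim U_0$ is countable, $\fH$ acts
on $T$ by some $\lambda\in\fH^*$. Dividing $U\otimes_{U_0}T$ by the sum of all
submodules whose $\lambda$-weight space is zero, we obtain a simple weight module
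$V(T)$ with $V(T)_\lambda=T$.

\subsection{Modules over $W_{1,0}$ and $\mathfrak{sl}_2$.}
The following result rests on \cite{Ma1} and \cite{BF}.

\begin{lemma}[{\cite[Corollary 4.4]{XL1}}]\label{W1}
Let $N$ be a bounded weight module over $W_{1,0}=\C[t]\partial$. There is
$r\in\N$ such that
$\sum_{i=0}^r(-1)^i\binom ri(t^{a+r-i}\partial)(t^{b+i}\partial)$
annihilates $N$ for all $a,b\in\Z_+$.
\end{lemma}

The next fact is standard, see for instance \cite[Lemma 2.3]{CLX}.

\begin{lemma}\label{sl2}
Let $N$ be a weight $\mathfrak{sl}_2$ module with finite-dimensional weight
spaces and support in $c+2\Z$. If the raising operator is locally nilpotent on
$N$, then $c+2k\notin\Supp N$ for $k\gg0$.
\end{lemma}

\subsection{Tensor modules.}
Let $\fm$ be the ideal of $A$ generated by $t_1,\dots,t_{m+n}$, and set
\[
\hat S=\K\otimes U(\fm W),\qquad S=\K\otimes U(\gl).
\]
Tensor products of superalgebras and of their modules obey the sign rule, and we
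identify $\K$ with $\K\otimes1$. The homomorphism $A\to A\otimes A$,
$t_i\mapsto t_i\otimes1+1\otimes t_i$, sends $f$ to
$f\otimes1+\sum f_{(1)}\otimes f_{(2)}$ with $f_{(2)}\in\fm$. The formula
\begin{equation}\label{pihat}
\hat\pi(f\partial_j)=f\partial_j\otimes1+\sum f_{(1)}\otimes f_{(2)}\partial_j
\end{equation}
defines a homomorphism $\hat\pi:U\to\hat S$ \cite[Section 3]{LX}. Indeed, it
expresses the diagonal action of $W$ on two copies of $\C^{m|n}$, with
coordinates $t$ and $t'$, in the coordinates $t$ and $t'-t$. Composing with
$\fm W\to\fm W/\fm^2W\cong\gl$, $t_i\partial_j\mapsto E_{ij}$, gives
$\pi:U\to S$, where
\begin{equation}\label{pi}
\pi(f\partial_j)=f\partial_j\otimes1+
\sum_{s=1}^{m+n}(-1)^{|s|(|f|-1)}\partial_s(f)\otimes E_{sj}.
\end{equation}
Both $\hat S$ and $S$ are graded by weights, and $\hat\pi$ and $\pi$ preserve
weights. Throughout the paper,
\[
\cI=\ker\pi,\qquad R=\pi(U).
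\]
Formula \eqref{pi} gives $[\pi(X),f]=X(f)$ for $X\in W$, $f\in A$, and
\begin{equation}\label{Gamma}
\pi(t_sf\partial_j)-t_s\pi(f\partial_j)=(-1)^{|s||f|}f\otimes E_{sj}.
\end{equation}
So $AR=RA$ is a subalgebra containing $\K$ and $1\otimes\gl$, that is,
\begin{equation}\label{AR}
S=AR=RA.
\end{equation}
Let $i\in\overline{1,m}$ and $X,Y\in W$. By \eqref{pi} there are $c_{ab}\in S$
such that $\pi(fX)\pi(gY)=\sum_{a+b\leq2}f^{(a)}g^{(b)}c_{ab}$ for all
$f,g\in\C[t_i]$, where $f^{(a)}$ is the $a$-th derivative. Therefore
\begin{equation}\label{third}
\sum_{l=0}^3(-1)^l\binom3l(t_i^{3-l}X)(t_i^lY)\in\cI.
\end{equation}

For a $\K$ module $P$ and a $\gl$ module $M$, the \emph{tensor module} $F(P,M)$
is the $S$ module $P\otimes M$, on which $W$ acts through $\pi$. It is an
\emph{$AW$ module}, that is, a $W$ module and a unital $A$ module on which
$[X,f]=X(f)$. Let $\mathscr P$ be a set of representatives for the isomorphism
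classes of the $\K$ modules $P_1\otimes\dots\otimes P_m\otimes\Lambda(n)$, where
each $P_i$ is one of the purely even modules
\[
\C[t_i],\qquad \C[t_i^{\pm1}]/\C[t_i],\qquad
t_i^c\,\C[t_i^{\pm1}]\quad(c\in\C\setminus\Z).
\]
Their nonzero weight spaces are one-dimensional.

\begin{lemma}[{\cite[Lemmas 2.1, 3.3, 3.4 and Theorem 3.9]{LX}}]\label{AW}
If $P\in\mathscr P$ and $M$ is a simple weight $\gl$ module, then $F(P,M)$ is a
simple $S$ module. Every simple weight $AW$ module with a nonzero
finite-dimensional weight space is isomorphic to such an $F(P,M)$.
\end{lemma}

We have normalized the parity of $P$, using $F(\Pi P,M)\cong F(P,\Pi M)$. With
this normalization the $S$ module $F(P,M)$ determines $P$, by restriction to
$\K$. It then determines $M$, as the multiplicity space of $P$.

\section{Products of vector fields on a line of weight spaces}\label{line}

In this section $m\geq1$. Write $t=t_1$, $\partial=\partial_1$,
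$\fl=\C[t]\partial$, and let $\fH'$ be the span of $d_2,\dots,d_{m+n}$. The
centralizer of $\fH'$ in $U$ is
\[
B=\bigoplus_{j\in\Z}B_j,\qquad B_j=U_{j\epsilon_1}.
\]
We fix a $B$ module $N=\bigoplus_{k\in\Z}N_k$ such that $d_1$ acts on $N_k$ as
$\lambda_1+k$ for some $\lambda_1\in\C$, the operator $\partial$ is bijective on
$N$, and $0<\dim N_0<\infty$. All $N_k$ have the same dimension, so Lemma
\ref{W1} applies to the $\fl$ module $N$. We fix $r$ as in that lemma. Our aim is
to show that $\partial^{-1}$ does not come from $B$.

For an operator $e$ of degree $j$ on $N$, put
$e[k]=\partial^{k+j}e\,\partial^{-k}|_{N_0}\in\End N_0$. If $e'$ has degree $j'$,
then
\begin{equation}\label{symbol}
(ee')[k]=e[k+j']\,e'[k],\qquad \partial[k]=1,\qquad
[\partial,e][k]=e[k]-e[k-1].
\end{equation}

\begin{lemma}\label{order}
\begin{enumerate}
\item For $u\in B_j$, the function $k\mapsto u[k]$ is a polynomial. For
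$u=t^i\partial$ its leading term is $k^i\,\mathrm{id}$.
\item For each $q\in\N$ there is $j_0\in\N$ with the following property. If an
operator $e$ of degree $j\geq j_0$ on $N$ commutes with $\partial$ and satisfies
\begin{equation}\label{sandwich}
\sum_{i=0}^q(-1)^i\binom qi(t^{q-i}\partial)\,e\,(t^i\partial)=0,
\end{equation}
then $e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from \eqref{symbol}, since $\ad\partial$ is locally nilpotent
and $(\ad\partial)^i(t^i\partial)=i!\,\partial$.

(2) By \eqref{symbol}, $c=e[k]$ does not depend on $k$, and
\[
\sum_{i=0}^q(-1)^i\binom qi(t^{q-i}\partial)[j+i-1]\;c\;(t^i\partial)[0]=0 .
\]
The left side is the value at $c$ of an endomorphism of $\End N_0$ which depends
polynomially on $j$ and has leading term $j^q\,\mathrm{id}$. This endomorphism is
invertible for large $j$.
\end{proof}

Let $W=\bigoplus_\alpha W^\alpha$ be the decomposition into $\fH'$-weight spaces.
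Then $\fl\subseteq W^0$, and each $W^\alpha$ has a single parity. Moreover
$W^\alpha$ is a free $\C[t]$ module, with a basis of monomial vector fields whose
coefficients are not divisible by $t$. These basis fields commute with $\partial$
and have $d_1$-weight $0$ or $-1$.

Call a nonempty sequence $\ba=(\alpha_1,\dots,\alpha_k)$ in $\fH'^*$
\emph{balanced} if its sum is zero. For such $\ba$ put
$W^\ba=W^{\alpha_1}\otimes\dots\otimes W^{\alpha_k}$ and define
\[
\phi_\ba:W^\ba\to\End N,\qquad
X_1\otimes\dots\otimes X_k\mapsto (X_1\cdots X_k)|_N.
\]
Let the variable $x_i$ act on $W^\ba$ by multiplying the $i$-th factor by $t$. A
polynomial $g\in\C[x_1,\dots,x_k]$ then acts on linear maps
$\theta:W^\ba\to\End N$ by $(g\theta)(w)=\theta(gw)$. We use the same convention
for tensor products in which some factors are $\fl$. For example, Lemma \ref{W1}
says that $(x_1-x_2)^r$ kills the multiplication map
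$\fl\otimes\fl\to\End N$.

For $X,Y\in W$ we have $[t^2X,Y]-2[tX,tY]+[X,t^2Y]=0$. This is locality in the
sense of vertex algebras, and we use it in the following form.
\begin{itemize}
\item[(L)] After multiplication by $(x_i-x_{i+1})^2$, the $i$-th and $(i+1)$-st
factors of a product may be interchanged, up to a fixed sign.
\end{itemize}

\begin{lemma}\label{attach}
Let $\ba=(\alpha_1,\dots,\alpha_k)$ be balanced and define
$\chi:\fl\otimes W^\ba\to\End N$ by $\chi(X\otimes w)=X\phi_\ba(w)$. Let $y$ be
the variable of the factor $\fl$. Then a power of $g=\prod_{i=1}^k(y-x_i)$ kills
$\chi$.
\end{lemma}

\begin{proof}
Put $\psi=g^2\chi$. By (L), we also have $\psi=g^2\chi'$, where
$\chi'(X\otimes w)=\phi_\ba(w)X$. Consider the map
\[
\fl\otimes(\fl\otimes W^\ba)\otimes\fl\to\End N,\qquad
X'\otimes v\otimes X''\mapsto X'\psi(v)X'',
\]
and let $y',y''$ be the variables of the outer factors. The first expression for
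$\psi$ shows that $(y'-y)^r$ kills this map, and the second shows that
$(y-y'')^r$ does. Hence so does $(y'-y'')^{2r}$. Taking $X'=X''=\partial$, we see
that every value $e=\psi(v)$ satisfies \eqref{sandwich} with $q=2r$. Let $j_0$ be
the corresponding number in Lemma \ref{order}.

The space $\fl\otimes W^\ba$ is spanned by the elements $y^bv$, where $b\in\Z_+$
and
\[
v=\prod_{i=1}^k(y-x_i)^{c_i}\cdot(\partial\otimes Y_1\otimes\dots\otimes Y_k)
\]
with basis fields $Y_i$. The operator $\psi(y^bv)$ is homogeneous of degree at
least $b+\sum c_i+2k-(k+1)\geq\sum c_i$. Since $\ad\partial$ acts on the
polynomial coefficients as $\partial/\partial y+\sum_i\partial/\partial x_i$, we
have
\[
[\partial,\psi(y^bv)]=b\,\psi(y^{b-1}v).
\]
If $\sum c_i\geq j_0$, Lemma \ref{order}(2) and induction on $b$ give
$\psi(y^bv)=0$ for all $b$. Thus $g^{j_0}\psi=0$.
\end{proof}

A \emph{configuration} is a sequence $((\alpha_1,z_1),\dots,(\alpha_k,z_k))$ with
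$\ba=(\alpha_1,\dots,\alpha_k)$ balanced and $z_i\in\C$. The $z_i$ are its
\emph{points}, and the \emph{charge} of a point $z$ is $\sum_{z_i=z}\alpha_i$. A
configuration is \emph{admissible} if every polynomial that kills $\phi_\ba$
vanishes at $\mathbf z=(z_1,\dots,z_k)$.

\begin{lemma}\label{config}
\begin{enumerate}
\item Interchanging two adjacent entries with different points preserves
admissibility.
\item If the concatenation of two configurations is admissible, then both are
admissible and they have a point in common.
\item Let $z$ be a point of nonzero charge in an admissible configuration. Then
$(0,z)$ can be added, either as the first or as the last entry, so that the
result is admissible.
\item An admissible configuration has at most two distinct points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from (L), because $(z_i-z_{i+1})^2\neq0$.

(2) Let $\ba,\bb$ be the two balanced sequences, with variables $x_i$ and $x'_j$.
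We have $\phi_{\ba\bb}(w\otimes w')=\phi_\ba(w)\phi_\bb(w')$. So a polynomial
that kills $\phi_\ba$ or $\phi_\bb$ also kills $\phi_{\ba\bb}$, which gives the
first claim.

For the second, put $G=\prod_{i,j}(x_i-x'_j)$ and define
$\theta(X\otimes w\otimes w')=X\phi_\ba(w)\phi_\bb(w')$ for $X\in\fl$. By (L),
the factors $\phi_\ba$ and $\phi_\bb$ may be interchanged in $G^2\theta$. By
Lemma \ref{attach}, for large $c$ the map $G^2\theta$ is killed by both
$\prod_i(y-x_i)^c$ and $\prod_j(y-x'_j)^c$. It is therefore killed by their
resultant with respect to $y$, which is $\pm G^{c^2}$. Take $X=\partial$. As
$\partial$ is injective on $N$, we get $G^{c^2+2}\phi_{\ba\bb}=0$. Hence $G$
vanishes at the given points.

(3) Suppose that neither extension is admissible. Then there is a polynomial
$F(y,x_1,\dots,x_k)$ with $F(z,\mathbf z)\neq0$ that kills both maps
$X\otimes w\mapsto X\phi_\ba(w)$ and $X\otimes w\mapsto\phi_\ba(w)X$ on
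$W^0\otimes W^\ba$. So it kills their difference $\kappa$. Multiplying $F$ by a
polynomial in $y$, we may assume that $F(z_i,\mathbf z)=0$ whenever $z_i\neq z$.

Choose $h\in\fH'$ with $\sum_{z_i=z}\alpha_i(h)\neq0$. For $f\in\C[t]$ and
$Y\in W^\alpha$,
\[
[fh,Y]=\alpha(h)fY-f'\,Y(t)h .
\]
The operator $Y\mapsto Y(t)h$ on $W^\alpha$ is $\C[t]$-linear, and its square is
zero because $h(t)=0$. Let $\nu_i$ denote this operator acting on the $i$-th
factor of $W^\ba$. Then $0=(F\kappa)(h\otimes w)=\phi_\ba((g-\nu)w)$ for all $w$,
where
\[
g=\sum_i\alpha_i(h)F(x_i,x_1,\dots,x_k),\qquad
\nu=\sum_i\frac{\partial F}{\partial y}(x_i,x_1,\dots,x_k)\,\nu_i .
\]
The operator $\nu$ commutes with $g$, and $\nu^{k+1}=0$. Hence
$g^{k+1}=(g-\nu)\sum_{l=0}^kg^{k-l}\nu^l$, and $g^{k+1}$ kills $\phi_\ba$. But
$g(\mathbf z)=F(z,\mathbf z)\sum_{z_i=z}\alpha_i(h)\neq0$, contrary to
admissibility.

(4) Suppose there are at least three distinct points. If some point has charge
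zero, use (1) to move all entries with that point to the front. The result is an
admissible concatenation of two configurations with no common point, which
contradicts (2). So there are three distinct points of nonzero charge.

Apply (3) to each of them in turn. This is possible since the new entries do not
change any charge. At least two of the new entries are added at the same end. The
two outermost entries at that end form a configuration $((0,z),(0,z'))$ with
$z\neq z'$. It is admissible by the first claim of (2), and this contradicts the
second claim of (2).
\end{proof}

\begin{theorem}\label{noinverse}
No element of $B$ acts on $N$ as $\partial^{-1}$.
\end{theorem}

\begin{proof}
Let $\mathcal H=\Hom(\fl^{\otimes3},\End N)$, with variables $y_1,y_2,y_3$, and
put $u_1=y_1-y_2$, $u_2=y_2-y_3$. For $b,b'\in\End N$ define
$\eta_{b,b'}\in\mathcal H$ by
\[
\eta_{b,b'}(X_1,X_2,X_3)=X_1\,b\,X_2\,b'X_3 .
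\]
If $b$ and $b'$ come from $B$, then $\eta_{b,b'}$ is a finite sum of maps
obtained from various $\phi_\ba$ by fixing all but three arguments. By Lemma
\ref{config}(4) and the Nullstellensatz, a power of $u_1u_2(u_1+u_2)$ kills it.
So $\eta_{b,b'}$ is a torsion element of the $\C[u_1,u_2]$ module $\mathcal H$.

Define commuting operators $p_1,p_2$ on $\mathcal H$ by
\begin{align*}
(p_1\theta)(X_1,X_2,X_3)&=\partial\,\theta(X_1,X_2,X_3)-\theta([\partial,X_1],X_2,X_3),\\
(p_2\theta)(X_1,X_2,X_3)&=\theta(X_1,X_2,X_3)\,\partial+\theta(X_1,X_2,[\partial,X_3]).
\end{align*}
They are invertible by a geometric series, since $\partial$ is invertible on $N$
and $\ad\partial$ is locally nilpotent on $\fl$. From
$[\partial,tX]=X+t[\partial,X]$ we get $[p_i,u_j]=\delta_{ij}$, whence
\begin{equation}\label{weyl}
u_ip_i^{-c}=p_i^{-c}u_i+c\,p_i^{-c-1},\qquad c\in\Z.
\end{equation}
Also $p_1\eta_{b,b'}=\eta_{\partial b,b'}$ and
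$p_2\eta_{b,b'}=\eta_{b,b'\partial}$.

Assume that $\partial^{-1}$ comes from $B$, and let $\eta=\eta_{1,1}$. Then
$p_1^{-c}p_2^{-c'}\eta=\eta_{\partial^{-c},\partial^{-c'}}$ is a torsion element
for all $c,c'\in\Z_+$. We have $\eta\neq0$ and $u_1^r\eta=u_2^r\eta=0$. So there
is a nonzero $\zeta\in\C[u_1,u_2]\eta$ with $u_1\zeta=u_2\zeta=0$. By
\eqref{weyl}, $p_1^{-1}p_2^{-1}\zeta$ is a $\C[u_1,u_2]$-linear combination of
the $p_1^{-c}p_2^{-c'}\eta$, so it is a torsion element. On the other hand,
\eqref{weyl} gives
\[
u_1^au_2^{a'}\,p_1^{-1}p_2^{-1}\zeta=a!\,a'!\;p_1^{-a-1}p_2^{-a'-1}\zeta,
\qquad a,a'\in\Z_+ .
\]
These vectors are nonzero, and $u_1p_1$, $u_2p_2$ act on them by the scalars $a$,
$a'$. They are therefore linearly independent, a contradiction.
\end{proof}

\section{Simple modules with a finite-dimensional weight space}

Again let $m\geq0$. We first show that elements of high powers of $\cI_0$ are
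sums of terms divisible by high powers of the $\partial_i$. The side on which
each $\partial_i$ appears can be prescribed.

\begin{lemma}\label{power}
Let $\overline{1,m}=I\sqcup J$, $l\in\N$ and
$\cN=\sum_{i\in I}\partial_i^lU+\sum_{j\in J}U\partial_j^l$. Then
$(\cI_0)^q\subseteq\cN$ for $q=ml+n+1$.
\end{lemma}

\begin{proof}
Put $\hat\cN=\sum_{i\in I}\partial_i^l\hat S+\sum_{j\in J}\hat S\partial_j^l$. In
this proof $\partial^\beta$ is a monomial in the $\partial_i$ with $i\in I$, and
$\partial^\gamma$ is a monomial in the remaining $\partial_j$, including the odd
ones. Also $t^\alpha$ is a monomial of $A$, and $u$ is a PBW monomial of
$U(\fm W)$ in monomial vector fields. The elements
$\partial^\beta u\,\partial^\gamma$ form a basis of $U$, and the elements
$\partial^\beta t^\alpha\partial^\gamma\otimes u$ form a basis of $\hat S$. Call
a basis element \emph{small} if the exponents of $\partial_1,\dots,\partial_m$ in
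$\partial^\beta\partial^\gamma$ are all less than $l$. The basis elements that
are not small span $\cN$ and $\hat\cN$ respectively.

We claim that $\hat\pi^{-1}(\hat\cN)=\cN$. Give $U$ the PBW filtration. Filter
$\hat S$ by placing $A$ in degree $0$, and the $\partial_i$ and $1\otimes\fm W$
in degree $1$. Then $\gr U=\Sym(W)$ and $\gr\hat S=A\otimes\Sym(W)$, and the
symbols of our two bases are bases of these superalgebras. By \eqref{pihat},
$\hat\pi$ is filtered, and $\gr\hat\pi$ followed by reduction modulo $\fm$ is the
identity of $\Sym(W)$.

Let $v\in U$ be a nonzero combination of small basis elements. Its symbol is not
in the ideal of $\Sym(W)$ generated by $\partial_1^l,\dots,\partial_m^l$. Hence
the symbol of $\hat\pi(v)$ is not in the ideal of $A\otimes\Sym(W)$ with the same
generators. The latter ideal contains the symbols of all elements of $\hat\cN$,
so $\hat\pi(v)\notin\hat\cN$. As $\hat\pi(\cN)\subseteq\hat\cN$, the claim
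follows.

Now grade $U(\fm W)$ by the eigenvalues of $\ad d$. The kernel of
$U(\fm W)\to U(\gl)$ is the part of positive degree. So for $v\in(\cI_0)^q$, the
element $\hat\pi(v)$ is a combination of basis elements
$\partial^\beta t^\alpha\partial^\gamma\otimes u$ of weight zero with
$\deg u\geq q$. Weight zero forces
\[
\textstyle\sum_i\beta_i+\sum_i\gamma_i=\sum_i\alpha_i+\deg u\geq q .
\]
Such a basis element is not small. Thus $\hat\pi(v)\in\hat\cN$, and $v\in\cN$.
\end{proof}

The family $T_z$ in the next proof comes from Mathieu's twisted localization
\cite{Ma2}.

\begin{theorem}\label{kill}
The ideal $\cI_0$ annihilates every finite-dimensional simple $U_0$ module $T$.
\end{theorem}

\begin{proof}
Call $i\in\overline{1,m}$ \emph{degenerate} for $T$ if $(\partial_i^lU)_0T=0$ or
$(U\partial_i^l)_0T=0$ for some $l\in\N$. We use induction on the number of
nondegenerate indices. If there are none, then $\cN_0T=0$ for a suitable $\cN$ as
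in Lemma \ref{power}. So $(\cI_0)^qT=0$, and $\cI_0T=0$ because $T$ is simple.

Otherwise we may assume, after renumbering the even variables, that $1$ is
nondegenerate. Put $\partial=\partial_1$ and $V=V(T)$, with $V_\lambda=T$.

\emph{Step 1: $\partial$ is bijective on $V$.} Since $\ad\partial$ is locally
nilpotent, $\bigcup_l\ker\partial^l$ and $\bigcap_l\partial^lV$ are submodules of
$V$. If the first is $V$, then $\partial^lT=0$ for some $l$. If the second is
$0$, then $T\cap\partial^lV=0$ for some $l$. Both conclusions use
$\dim T<\infty$, and both make the index $1$ degenerate. So the first submodule
is $0$ and the second is $V$.

\emph{Step 2: a family of $U_0$ modules.} By Step 1, Section \ref{line} applies
to $N=\bigoplus_kN_k$ with $N_k=V_{\lambda+k\epsilon_1}$. By Lemma
\ref{order}(1), $u[z]$ makes sense for $u\in B_j$ and all $z\in\C$, and the
identities \eqref{symbol} remain valid. Let $T_z$ be the space $T$ with
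$u\in U_0$ acting as $u[z]$. Then $T_0=T$, and $T_k\cong N_k$ for $k\in\Z$. By
Burnside's theorem there are elements of $U_0$ whose actions on $T_0$ form a
basis of $\End T$. Their actions on $T_z$ form a basis for all but finitely many
$z$. So $T_z$ is simple for all but finitely many $z$.

An index $i$ that is degenerate for $T$ is degenerate for every $T_z$. Indeed, if
$(U\partial_i^l)_0T=0$, then the submodule $U\partial_i^lT$ of $V$ is proper, so
$\partial_i^lT=0$. Applying $\partial^{-k}$ gives $\partial_i^lN_k=0$. If
$(\partial_i^lU)_0T=0$, then $T\cap\partial_i^lV=0$ because $V=UT$. Applying
$\partial^{-k}$ gives $N_k\cap\partial_i^lV=0$. In either case the subspace of
$U_0$ in question kills $T_k$ for all $k\in\Z$. By polynomiality it kills every
$T_z$.

\emph{Step 3: a degenerate member of the family.} The polynomials $u[z]$ with
$u\in B_1$ form a $\C[z]$-submodule of $(\End T)[z]$, since
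$(ud_1)[z]=(\lambda(d_1)+z)u[z]$. By Theorem \ref{noinverse} this submodule does
not contain $\mathrm{id}_T$. So it lies in a maximal submodule, and there is
$z_0\in\C$ with
\begin{equation}\label{z0}
\{u[z_0]\mid u\in B_1\}\neq\End T .
\end{equation}
Make $N'=\bigoplus_{k\in\Z}N'_k$, $N'_k=T_{z_0+k}$, into a $B$ module by letting
$u\in B_j$ act from $N'_k$ to $N'_{k+j}$ as $u[z_0+k]$. The $N'_k$ are the
eigenspaces of $d_1$. If $N'$ were simple, then $\End_BN'=\C$, and by the density
theorem $B_1$ would map onto $\Hom(N'_0,N'_1)$. This contradicts \eqref{z0}.

Let $Y=\bigoplus_kY_k$ be a nonzero proper submodule of $N'$. As $\partial$ is
injective, $\dim Y_k\leq\dim Y_{k-1}$. By Step 2, $Y_k$ is $0$ or $N'_k$ for all
but finitely many $k$. Hence $Y_k=N'_k$ for $k\ll0$ and $Y_k=0$ for $k\gg0$. For
$k\ll0$ it follows that $(\partial^lU)_0=\partial^lB_l$ kills $T_{z_0+k}$ when
$l$ is large.

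So for all $k\ll0$ the module $T_{z_0+k}$ is simple and has fewer nondegenerate
indices than $T$. Let $u\in\cI_0$. By induction $u[z_0+k]=0$ for all $k\ll0$.
Therefore the polynomial $u[z]$ is zero, and $uT=0$.
\end{proof}

\begin{theorem}\label{HC}
Let $V$ be a simple weight $W$ module with $0<\dim V_\lambda<\infty$ for some
$\lambda$. Then $\cI V=0$, and $V$ is a Harish-Chandra module.
\end{theorem}

\begin{proof}
The submodule $\cI V=\cI V_\lambda$ has $\lambda$-weight space $\cI_0V_\lambda$,
which is zero by Theorem \ref{kill}. So $\cI V=0$, and $V$ is an $R$ module with
$V_{\lambda+\alpha}=R_\alpha V_\lambda$. It suffices to show that each $R_\alpha$
is a finitely generated right $R_0$ module.

Filter $S$ by placing $A$ in degree $0$, and the $\partial_i$ and
$1\otimes E_{ij}$ in degree $1$. Then $G=\gr S$ is the free supercommutative
algebra on the $t_i$ and on the symbols $\eta_i$, $e_{ij}$ of $\partial_i$,
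$1\otimes E_{ij}$. Give $R$ the induced filtration. By \eqref{pi}, the subalgebra
$\gr R$ of $G$ contains all $t_i\eta_j+e_{ij}$. For $i,j\leq m$ it also contains
\[
(t_i\eta_j+e_{ij})^2-(t_i^2\eta_j+2t_ie_{ij})\eta_j=e_{ij}^2 .
\]
Let $\mathcal C\subseteq\gr R$ be the commutative algebra generated by these
$e_{ij}^2$ and by the $t_i\eta_j+e_{ij}$ with $|i|=|j|$. We have
$(t_i\eta_j)^2=0$ if $i>m$ or $j>m$, and $e_{ij}^2=0$ if $|i|\neq|j|$. Hence all
$t_i\eta_j$ and all $e_{ij}$ are integral over $\mathcal C$.

Let $G^{(k)}$ be the sum of the $G_\alpha$ with $\alpha(d)=k$. The $t_i\eta_j$
and $e_{ij}$ generate the algebra $G^{(0)}$. Each $G^{(k)}$ is generated over
$G^{(0)}$ by finitely many monomials in the $t_i$ or in the $\eta_i$. Thus
$G^{(k)}$ is a noetherian $\mathcal C$ module. Every $\mathcal C_0$-submodule $Y$
of $G_\alpha$ satisfies $Y=(\mathcal CY)_\alpha$, so $G_\alpha$ is a noetherian
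$\mathcal C_0$ module. In particular $\gr R_\alpha$ is finitely generated over
$\mathcal C_0\subseteq\gr R_0$. By induction on the filtration degree, lifts of
homogeneous generators generate $R_\alpha$ as a right $R_0$ module.
\end{proof}

\section{Simple submodules of tensor modules}

The simple submodules of tensor modules were found in \cite{LLZ,GS} for $n=0$
and in \cite{XW} in general, and part (1) of Theorem \ref{socle} below is a form
of these results. We give a short independent proof, because it also yields the
isomorphism criterion that we need. Put
\[
D_j=\sum_{s=1}^{m+n}(-1)^{|s|}\partial_s\otimes E_{sj},\qquad
C_j=\partial_j\otimes1-D_j\qquad(j\in\overline{1,m+n}).
\]
For homogeneous $f\in A$ we have
\begin{equation}\label{Df}
(-1)^{|j||f|}D_jf=\sum_s(-1)^{|s|+|s||f|}(\partial_s\circ f)\otimes E_{sj},
\end{equation}
where $\circ$ is the product of $\K$. So \eqref{pi} takes a form analogous to
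Cartan's formula for the Lie derivative:
\begin{equation}\label{cartan}
\pi(f\partial_j)=(-1)^{|j||f|}D_jf+fC_j .
\end{equation}
Multiply \eqref{Gamma} on the left by $(-1)^{|s|}\partial_s$ and sum over $s$.
Since $\sum_s(-1)^{|s|}\partial_s\circ t_s=\pi(d)-1\otimes E+m-n$, we obtain
\begin{equation}\label{DinR}
(-1)^{|j||f|}D_jf=\sum_s(-1)^{|s|}\pi(\partial_s)\pi(t_sf\partial_j)
-\big(\pi(d)-1\otimes E+m-n\big)\pi(f\partial_j).
\end{equation}
Write $C_iD_j=\sum\partial_a\partial_b\otimes q_{ij}^{ab}$ with
$q_{ij}^{ab}\in U(\gl)$, where the sum runs over the pairs $a\leq b$ with
$\partial_a\partial_b\neq0$. We say that a $\gl$ module is \emph{of de Rham type}
if all $q_{ij}^{ab}$ annihilate it.

\begin{lemma}\label{ideal}
The ideal $\cJ$ of $S$ generated by all $1\otimes q_{ij}^{ab}$ is contained in
$R$.
\end{lemma}

\begin{proof}
The superalgebra $A\otimes A$ acts on $S$ by
$(f\otimes g)\cdot x=(-1)^{|g||x|}fxg$. The element
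$\tau_a=t_a\otimes1-1\otimes t_a$ acts as $\ad t_a$. Let $\fd$ be the ideal
generated by the $\tau_a$. Then $\fd$ kills $1$, and $\fd^2$ kills all $C_i$ and
$D_j$. For homogeneous $\Phi=f\otimes g$, formula \eqref{cartan} gives
\begin{multline*}
(-1)^{|i||g|}\pi(f\partial_i)\pi(g\partial_j)\\
=(-1)^{|i||\Phi|}D_i\big(\Phi\cdot D_j+(\Phi\cdot1)C_j\big)
+(\Phi\cdot C_i)C_j+\Phi\cdot(C_iD_j).
\end{multline*}
By linearity the right side lies in $R$ for every homogeneous
$\Phi\in A\otimes A$. For $\Phi\in\fd^2$ only its last term survives. So the
$A$-bimodule $Z=\sum_{i,j}\fd^2\cdot(C_iD_j)$ lies in $R$. By \eqref{AR},
$SZS=RAZAR\subseteq R$. Finally $1\otimes q_{ij}^{ab}\in Z$, since it is a scalar
multiple of $\tau_a\tau_b\cdot(C_iD_j)$.
\end{proof}

\begin{theorem}\label{socle}
Let $P\in\mathscr P$ and let $M$ be a simple weight $\gl$ module.
\begin{enumerate}
\item If $M$ is nontrivial, then $F(P,M)$ has a unique simple $W$-submodule
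$L(P,M)$, and it is nontrivial. It equals $\sum_jD_jF(P,M)$ if $M$ is of de Rham
type, and $F(P,M)$ otherwise.
\item For two pairs as in (1), $L(P,M)\cong L(P',M')$ if and only if $P=P'$ and
$M\cong M'$.
\item If $M$ is trivial, then every nontrivial simple $W$-submodule of $F(P,M)$
is isomorphic to $L(P,\C^{m|n}\otimes M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $F=F(P,M)$ and $F'=\sum_jD_jF$. Let $V$ be any nonzero $W$-submodule of
$F$. By \eqref{AR} and Lemma \ref{AW}, $AV=SV=F$. If $M$ is not of de Rham type,
then $\cJ F=F$, and Lemma \ref{ideal} gives $V\supseteq\cJ V=\cJ F=F$. So $F$ is
simple. It is nontrivial since $\partial_1F\neq0$.

Let $M$ be of de Rham type. Since $E$ acts on $M$ by a scalar, \eqref{DinR} gives
$V\supseteq\sum_jD_jAV=F'$. We have $F'\neq0$, because
$[D_j,t_s]=\pm1\otimes E_{sj}$ and $M$ is nontrivial. All $C_i$ annihilate $F'$,
so \eqref{cartan} gives $WF'=\sum_jD_jAF'\subseteq F'$. Thus $F'$ is a nonzero
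submodule contained in every nonzero submodule. As $AF'=F$, we get $WF'=F'$, so
$F'$ is nontrivial.

(2) Let $F_1,F_2$ be the two tensor modules, and let $V\subseteq F_1\oplus F_2$
be the graph of an isomorphism between their simple submodules. It meets each
summand in zero. By the remark after Lemma \ref{AW}, it suffices to show that
$F_1\cong F_2$ as $S$ modules. If not, then $AV=SV=F_1\oplus F_2$. From
$V\supseteq\cJ V=\cJ F_1\oplus\cJ F_2$ we see that $\cJ F_1=\cJ F_2=0$. So $M$
and $M'$ are of de Rham type, and all $C_j$ annihilate $V$. Then
$V\supseteq WV=\sum_jD_jAV=F'_1\oplus F'_2$, a contradiction.

(3) Let $e_1,\dots,e_{m+n}$ be the standard basis of $\C^{m|n}$, and regard $e_s$
as the map $v\mapsto e_s\otimes v$ on $M$. Consider the even map
\[
\delta=\sum_s(-1)^{|s|}\partial_s\otimes e_s:F(P,M)\to F(P,\C^{m|n}\otimes M).
\]
From \eqref{Df} and $E_{sj}e_a=\delta_{ja}e_s$ we get
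\[
(-1)^{|j||f|}D_jf\,\delta
=\sum_s(-1)^{|s|+|s|(|f|+|j|)}(\partial_s\circ f\partial_j)\otimes e_s
=\delta\circ f\partial_j .
\]
For $f=1$ this shows that $C_j\delta=0$. By \eqref{cartan}, $\delta$ is a
homomorphism of $W$ modules. Its kernel is annihilated by all $\partial_s$, hence
by $W$. So $\delta$ is injective on each nontrivial simple submodule, and (1)
applies.
\end{proof}

\section{Main result}

We begin with the criterion for a tensor module to have finite-dimensional weight
spaces. For $n=0$ it is \cite[Theorem 3.5]{GS}, and its analogue for
$\h$-weights is \cite[Lemma 5.1]{CLX}.

\begin{lemma}\label{finite}
Let $P\in\mathscr P$ and let $M$ be a simple weight $\gl$ module. Then $F(P,M)$
is a Harish-Chandra module if and only if $M$ is a Harish-Chandra module and
\begin{itemize}
\item[$(*)$] for all distinct $i,j\in\overline{1,m}$ such that $t_j\partial_i$ is
injective on $P$, the element $E_{ij}$ is locally nilpotent on $M$.
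\end{itemize}
\end{lemma}

\begin{proof}
Each even root vector of $\gl$ is injective or locally nilpotent on $M$. If $(*)$
fails for $i,j$, take nonzero weight vectors $p\in P$ and $v\in M$. Then the
vectors $(t_j\partial_i)^kp\otimes E_{ij}^kv$ are linearly independent and have
the same weight. So $(*)$ is necessary, and the condition on $M$ clearly is.

Assume both conditions. Let $\Gamma$ be the monoid generated by the even roots
whose root vectors are injective on $M$. Then $\Supp M+\Gamma\subseteq\Supp M$.
The PBW theorem, with these root vectors placed on the left, shows that
$\Supp M\subseteq\Sigma+\Gamma$ for a finite set $\Sigma$.

Suppose that $F(P,M)$ has an infinite-dimensional weight space. Then there are
$\nu\in\fH^*$ and distinct $\gamma_1,\gamma_2,\ldots\in\Gamma$ with
$\nu-\gamma_k\in\Supp P$. Passing to a subsequence, we may assume that
$\gamma_{k+1}-\gamma_k\in\Gamma$ for all $k$ (Dickson's lemma), and that each
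coordinate of $\gamma_k$ is constant or strictly monotone in $k$. Write
$\gamma_2-\gamma_1=\sum_ac_a\epsilon_a$. If $c_i>0$, the $i$-th coordinate is
unbounded below on $\Supp P$, so $i\leq m$ and $\partial_i$ is injective on $P$.
Similarly, if $c_j<0$, then $j\leq m$ and $t_j$ is injective on $P$.

Express $\gamma_2-\gamma_1$ as a sum of generators of $\Gamma$, and draw an arrow
$a\to b$ for each summand $\epsilon_a-\epsilon_b$. Since $\sum_ac_a=0$, there is
$i$ with $c_i>0$. No arrow leaves the set of vertices that can be reached from
$i$, so the sum of the $c_a$ over this set is at most $0$. Hence the set contains
some $j$ with $c_j<0$, and $\epsilon_i-\epsilon_j\in\Gamma$. Thus
$\mu+\Z_+(\epsilon_i-\epsilon_j)\subseteq\Supp M$ for $\mu\in\Supp M$. But
$E_{ij}$ is locally nilpotent on $M$ by $(*)$. This contradicts Lemma \ref{sl2}.
\end{proof}

The next proof uses the $A$-cover of \cite{BF}.

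\begin{theorem}\label{embed}
Every nontrivial simple Harish-Chandra $W$ module embeds in a Harish-Chandra
module $F(P,M)$, where $P\in\mathscr P$ and $M$ is a simple weight $\gl$ module.
\end{theorem}

\begin{proof}
For a Harish-Chandra module $Y$, let $Y^\vee=\bigoplus_\mu Y_\mu^*$ be its
restricted dual. This duality is exact and involutive. So we may write the given
module as $V^\vee$, with $V$ a nontrivial simple Harish-Chandra module.

The tensor product $W\otimes V$ is an $AW$ module with
$f(X\otimes v)=fX\otimes v$. The action map $\theta:W\otimes V\to V$ is an
epimorphism of $W$ modules. The subspace $Z=\{w\mid\theta(Aw)=0\}$ is the largest
$AW$-submodule contained in $\ker\theta$. Put $\hat V=(W\otimes V)/Z$. Then every
nonzero $AW$-submodule of $\hat V$ maps onto $V$.

By Theorem \ref{HC} and \eqref{third}, with $fX$ in place of $X$,
\[
\sum_{l=0}^3(-1)^l\binom3l\,t_i^{3-l}X\otimes(t_i^lX')v\in Z
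\qquad(i\in\overline{1,m},\ X,X'\in W,\ v\in V).
\]
As $V=WV$, induction on the degree shows that $\hat V$ is spanned by the images
of the spaces $X\otimes V$, where $X$ is a monomial vector field of degree at
most $2$ in each of $t_1,\dots,t_m$. There are finitely many such $X$, so
$\hat V$ is a Harish-Chandra module.

Fix $\lambda\in\Supp V$. Choose a nonzero $AW$-submodule $Y$ of $\hat V$ with
$\dim Y_\lambda$ minimal. Since $Y$ maps onto $V$, we have $Y_\lambda\neq0$, and
we may assume that $Y_\lambda$ generates $Y$. By minimality every nonzero
$AW$-submodule of $Y$ contains $Y_\lambda$. So $Y$ is a simple $AW$ module.

Dualizing $Y\to V$ gives an embedding $V^\vee\to Y^\vee$. With
$(f\phi)(y)=(-1)^{|f||\phi|}\phi(fy)$, the module $Y^\vee$ is a simple
Harish-Chandra $AW$ module. By Lemma \ref{AW} it is a tensor module of the
required form.
\end{proof}

We arrive at the classification.

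\begin{theorem}\label{main}
Let $V$ be a simple weight $W_{m,n}$ module with at least one nonzero
finite-dimensional weight space. Then $V$ is a Harish-Chandra module, and it is
the unique simple submodule of a Harish-Chandra tensor module. Exactly one of the
following holds.
\begin{itemize}
\item[(i)] $V\cong F(P,M)$, where $P\in\mathscr P$, $M$ is a simple
Harish-Chandra $\gl_{m,n}$ module which is not of de Rham type, and $(P,M)$
satisfies $(*)$.
\item[(ii)] $V\cong\sum_jD_jF(P,M)$, where $P\in\mathscr P$, $M$ is a nontrivial
simple Harish-Chandra $\gl_{m,n}$ module of de Rham type, and $(P,M)$ satisfies
$(*)$.
\item[(iii)] $V$ is the trivial module $\C$ or $\Pi\C$.
\end{itemize}
Conversely, all these modules are simple Harish-Chandra modules. In (i) and (ii),
$V$ determines $P$ and $M$ up to isomorphism.
\end{theorem}

\begin{proof}
By Theorem \ref{HC}, $V$ is a Harish-Chandra module. The trivial modules are the
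unique simple submodules of $F(A,\C)$ and $F(A,\Pi\C)$. Let $V$ be nontrivial. By
Theorem \ref{embed} it embeds in a Harish-Chandra module $F(P,M)$. If $M$ is
trivial, Theorem \ref{socle}(3) allows us to replace $M$ by the
finite-dimensional module $\C^{m|n}\otimes M$. So we may assume that $M$ is
nontrivial, and then $V\cong L(P,M)$. The remaining assertions follow from Lemma
\ref{finite} and Theorem \ref{socle}(1),(2).
\end{proof}

\begin{remark}
The modules $M$ in Theorem \ref{main} are known. By \cite[Theorem 4.1]{CM} they
are, up to parity, the simple tops of the Kac modules induced from simple
Harish-Chandra $\gl_m\oplus\gl_n$ modules, and the latter are classified in
\cite{F,Ma2}. By \cite{XW}, as recalled in \cite[Lemma 2.6]{CLX}, $L(P,M)$ can
differ from $F(P,M)$ only if $M$ is a fundamental module in the sense of those
papers. In that case $L(P,M)$ is the image of the de Rham differential. This
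matches our list with that of \cite[Theorem 5.3]{CLX} for strong modules.

The list is strictly larger than those of \cite{CLX} and \cite{LX} together. For
$P=A$ the condition $(*)$ is empty, and $L(A,M)$ contains $1\otimes M$. So if
$n\geq3$ and $M$ is a simple Verma module, then $L(A,M)$ is a Harish-Chandra
module which is neither strong nor bounded.
\end{remark}

Finally, we show that Theorem \ref{main} does not extend to all simple weight
modules.

\begin{proposition}\label{sharp}
If $m\geq1$, there is a simple weight $W_{m,n}$ module which is not a subquotient
of any tensor module.
\end{proposition}

\begin{proof}
With $t=t_1$ and $\partial=\partial_1$, put
$\omega=\sum_{l=0}^4(-1)^l\binom4l(t^{4-l}\partial)(t^l\partial)$. It is the
difference of two elements of the form \eqref{third}, and it has weight
$2\epsilon_1$. So $u=\partial^2\omega\in\cI_0$. The image of $\omega$ in
$\Sym^2(\fl)$ is nonzero and $U(\fl)$ is a domain, so $u$ is not nilpotent. The
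Jacobson radical of a $\C$-algebra of countable dimension is a nil ideal
\cite{Am}. Hence $uT\neq0$ for some simple $U_0$ module $T$. Then
$\cI V(T)\neq0$, whereas $\cI$ annihilates every tensor module.
\end{proof}

\end{document}
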